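# Position, tail and lifetime of strain solitons in nonlinear viscoelastic waveguides

Claude

*Autonomous unpublished manuscript*

## Abstract

We study strain solitons in a thin rod whose second- and third-order elastic moduli depend on frequency. The waves obey a Korteweg–de Vries equation with linear and quadratic retarded terms of small size $\varepsilon$. We derive a second-order decay law and an explicit tail, and prove that they describe the solution up to the time $\varepsilon^{-2}/\ln^2(1/\varepsilon)$. The law locates the soliton to a vanishing fraction of its width, whereas the existing first-order solution falls behind by $11/3$ widths, however weak the dissipation. We also prove that a finite part of the total strain overtakes the predicted soliton by a time of order $\varepsilon^{-2}\ln^2(1/\varepsilon)$. The lifetime of the slowly decaying soliton is therefore $\varepsilon^{-2}$, up to logarithmic factors.

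## 1. Introduction

Strain solitons in rods and bars have mostly been modelled in elastic materials [1, 2], although the polymers in which they are observed are viscoelastic. Garbuzov and Beltukov [3] derived a wave equation for a rod with frequency-dependent Lamé and Murnaghan moduli. They reduced it to a damped Korteweg–de Vries (KdV) equation and obtained a slowly decaying soliton from the adiabatic theory of Karpman and Maslov [4]. That solution is formal and of first order in the dissipation. It omits the tail, and its time of validity is not known.

The formal theory of perturbed KdV solitons is well developed. The tail and its effect on the velocity were found in Refs. [5, 6], and higher-order expansions in Ref. [7]. The viscous (Burgers) case was treated in Ref. [8] and, on successive time scales, by Grundy and Hammerton [9]. We use the same expansion scheme. We do not claim its viscous-limit coefficients, or the formal observation that the soliton and its tail have comparable heights at times of order $\varepsilon^{-2}$.

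The rigorous results known to us cover much shorter times. Holmer [10] followed a soliton in a potential varying on the scale $1/h$ for times of order $h^{-1}\ln(1/h)$, with an error of size $h^{1/2}$. Westdorp and Hupkes [11] treated multiplicative forcing while the amplitude stays in a fixed interval. Neither setting allows the soliton to become small compared with what it has radiated.

The purpose of this study is to follow the soliton of Ref. [3] through its whole decay, with proofs, for any finite set of relaxation times and for both linear and nonlinear dissipation. We reach amplitudes of order $\varepsilon\ln^2(1/\varepsilon)$ and show that this range is optimal up to logarithms. The proof uses the weighted spaces of Pego and Weinstein [12], combined with $L^2$ smallness as in Ref. [13], and a smoothed rarefaction wave as in Ref. [14].

Section 2 introduces the model. Section 3 constructs the solution and states the two theorems. Section 4 compares it with the adiabatic theory, and Section 5 summarizes the findings. The proofs are in the Appendices.

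## 2. General equations

### 2.1. Longitudinal waves in thin waveguides

In the model of Ref. [3], the longitudinal strain $\tilde u(\tilde x,\tilde t)$ satisfies

$$
\frac{\tilde u_{\tilde t\tilde t}}{c^2}-\partial_{\tilde x}^2\Big(\tilde u+\sum_{s=1}^q\gamma_s\hat{\mathcal R}_s[\tilde u]+\sum_{s,r=0}^q\beta_{sr}\hat{\mathcal R}_s[\tilde u]\hat{\mathcal R}_r[\tilde u]+\frac{\nu_0^2R_*^2}{c^2}\tilde u_{\tilde t\tilde t}\Big)=0. \tag{1}
$$

Here $c$ is the rod velocity, $\nu_0$ is Poisson's ratio and $R_*$ is the gyration radius. The operator $\hat{\mathcal R}_s$ convolves the strain rate with $e^{-\tilde t/\tau_s}$, and $\hat{\mathcal R}_0$ is the identity.

For a soliton of initial width $L_0$ and amplitude $A_0=6\nu_0^2R_*^2/(\beta_{00}L_0^2)$, we put

$$
x=\frac{\tilde x-c\tilde t}{L_0},\qquad t=\frac{c\nu_0^2R_*^2}{2L_0^3}\,\tilde t,\qquad u=\frac{2\tilde u}{A_0}.
$$

The one-way reduction used in Ref. [3] then gives

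$$
u_t+\big(u_{xx}+3u^2+\varepsilon N[u]\big)_x=0,\qquad N[u]=\sum_{s\ge1}g_sR_su+{\sum_{s,r}}'b_{sr}\,R_su\,R_ru, \tag{2}
$$

where the prime excludes $s=r=0$ and

$$
\varepsilon g_s=\frac{6\gamma_s}{\beta_{00}A_0},\qquad \varepsilon b_{sr}=\frac{3\beta_{sr}}{\beta_{00}},\qquad \theta_s=\frac{c\tau_s}{L_0},\qquad\theta_0=\infty .
$$

Thus $\varepsilon$ measures the dissipation, not the strain. We fix $g_s>0$, $0<\theta_s<\infty$ for $s\ge1$, and arbitrary real $b_{sr}$, and let $\varepsilon\to0$. All theorems below concern Eq. (2).

### 2.2. Retarded operators

In Eq. (2), $R_s=R(\theta_s)$ and $R(\theta)=1-K(\theta)$, where

$$
K(\theta)f(x)=\int_0^\infty e^{-x'}f(x+\theta x')\,dx',\qquad K(\infty)=0 .
$$

We write $K_s=K(\theta_s)$. For $0<\theta<\infty$,

$$
R(\theta)=-\theta\,\partial K(\theta),\qquad \partial R(\theta)=\partial+R(\theta)/\theta. \tag{3}
$$

The operator $K(\theta)$ is a contraction in $L^\infty$ and in $L^2$ with any nondecreasing weight. It is also bounded with the weights $e^{\pm\lambda|x|}$ if $\lambda\theta<1$.

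We denote the $L^2$ norm and product by $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The positive constants $C$, $c_1$ and those implied by $\lesssim$, $\asymp$ and $O$ do not depend on $\varepsilon$ or $t$.

We need the dissipation inequality

$$
\langle f',N[f]\rangle\le-\big(c_1-C\|f\|_\infty\big)\|R_1f\|^2. \tag{4}
$$

To prove it, note that $\langle f',R_sf\rangle=-\|R_sf\|^2/\theta_s$ by Eq. (3). The norms $\|R_sf\|$ with $s\ge1$ are equivalent, as their Fourier symbols show. Put $\rho=R_1f$ and $w_s=(K_1-K_s)f$. Then $\|w_s\|_{W^{1,\infty}}\lesssim\|f\|_\infty$ for all $s$, and $\|w_r\|_{H^1}\lesssim\|\rho\|$ for $r\ge1$. Since $f'=\rho'-\rho/\theta_1$ and $R_sf=\rho+w_s$,

$$
\int f'R_sf\,R_rf=-\frac1{\theta_1}\int\rho\,R_sf\,R_rf-\frac12\int\rho^2(w_s+w_r)'-\int\rho\,(w_sw_r)'.
$$

For $r\ge1$ each term is $O(\|f\|_\infty\|\rho\|^2)$, which gives Eq. (4).

The local theory for KdV [15] applies to Eq. (2). Indeed, the $R_s$ are bounded Fourier multipliers, and by Eq. (3) the linear memory term is a translation plus a bounded operator. Data in $H^\infty$ therefore give a smooth solution, which continues while $\|u\|$ stays bounded. If $e^xu\in L^2$ initially, Kato's truncated-weight argument [16] gives $e^{\lambda x}u\in C_tL^2\cap L^2_tH^1$ locally in time for $0<\lambda<1$.

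## 3. Slowly decaying solitary waves

### 3.1. Soliton core

Let $Q=2\cosh^{-2}y$, $\Lambda=2+y\partial_y$ and $\mathcal L=-\partial_y^2+4-6Q$. Then

$$
\mathcal LQ'=0,\quad \mathcal L\Lambda Q=-8Q,\quad \int\Lambda Q=4,\quad\langle\Lambda Q,Q\rangle=8,\quad\|Q'\|^2=\tfrac{64}{15}.
$$

We introduce the inverse width $\kappa(t)$ and the position $X(t)$ by

$$
u=\kappa^2(Q+v)(y),\qquad y=\kappa(x-X),\qquad \langle v,Q\rangle=\langle v,yQ\rangle=0. \tag{5}
$$

Put $\mu=\varepsilon/\kappa$, $d\sigma=\kappa^3dt$, $\kappa_t=-\alpha\kappa^4$ and $X_t=\kappa^2(4+\omega)$. Equation (2) becomes

$$
v_\sigma=\partial\mathcal Lv-\partial\big(3v^2+\mu M[Q+v]\big)+\alpha\Lambda(Q+v)+\omega(Q+v)', \tag{6}
$$

$$
M[w]=-\sum_{s\ge1}g_s\theta_s\,\partial K(\kappa\theta_s)w+\kappa{\sum_{s,r}}'b_{sr}\,R(\kappa\theta_s)w\,R(\kappa\theta_r)w .
$$

Fix $a=\frac18\min\{1,(4\max_{s\ge1}\theta_s)^{-1}\}$. We call a function *localized* if it and its derivatives are $O(e^{-8a|y|})$. The function $M[Q]$ is localized and depends smoothly on $\kappa\in[0,2]$.

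Substituting $v=\mu U$, $\alpha=\mu F$, $\omega=\mu G$ and integrating the terms of order $\mu$ from $+\infty$, we obtain

$$
\mathcal LU=M[Q]+F\int_y^\infty\Lambda Q\,dy'-GQ. \tag{7}
$$

Pairing with $Q'$ and with $\Lambda Q$, and requiring $\langle U,Q\rangle=0$, gives

$$
F(\kappa)=-\tfrac18\langle M[Q],Q'\rangle,\qquad G(\kappa)=F+G_0,\qquad G_0(\kappa)=\tfrac18\langle M[Q],\Lambda Q\rangle. \tag{8}
$$

Write $U=F\Theta+W$ with $\Theta=(1-\tanh y)/2$. With these $F$ and $G$, Eq. (7) prescribes for $\mathcal LW$ a localized function orthogonal to $Q'$. It therefore has a localized solution $W$, given by quadratures and smooth in $\kappa$. The free multiple of $Q'$ is fixed by $\langle U,yQ\rangle=0$.

The second-order coefficient, derived in Appendix A.2, is

$$
F_2(\kappa)=\tfrac14F^2-\tfrac18\big(\langle M[Q],U'\rangle+\langle M'[Q]U,Q'\rangle\big), \tag{9}
$$

where $M'[Q]$ is the linearization of $M$ at $Q$. The resulting decay law is

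$$
\hat\kappa_t=-\varepsilon\hat\kappa^3F(\hat\kappa)-\varepsilon^2\hat\kappa^2F_2(\hat\kappa),\qquad \hat X_t=4\hat\kappa^2+\varepsilon\hat\kappa\,G(\hat\kappa). \tag{10}
$$

The adiabatic law used in Ref. [3] is

$$
\bar\kappa_t=-\varepsilon\bar\kappa^3F(\bar\kappa),\qquad \bar X_t=4\bar\kappa^2+\varepsilon\bar\kappa\,G_0(\bar\kappa). \tag{11}
$$

Both start from $\kappa=1$, $X=0$.

We assume that $F>0$ on $[0,1]$. This means that the initial amplitude is below the threshold of negative dissipation found in Ref. [3], and it always holds for linear dissipation. Then $\bar\kappa^2\asymp(1+\varepsilon t)^{-1}$.

### 3.2. Tail

Since $U(-\infty)=F$, the soliton leaves behind a strain of height $\varepsilon\kappa F(\kappa)$. In the slow coordinate $\xi=\varepsilon x$, this deposited profile is

$$
\eta(\xi)=kF(k),\qquad \frac{dk}{d\xi}=-\frac{kF(k)}4,\qquad k(0)=1. \tag{12}
$$

It decays exponentially, and $|\eta^{(j)}|\lesssim\eta$. We denote the inverse of $k(\xi)$ by $\Xi(\kappa)$.

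On the time scale $T=\varepsilon^2t$ the tail moves under its own nonlinearity. Let $h(\xi,T)$ be the entropy solution of

$$
h_T+6hh_\xi=0,\qquad h(\xi,0)=\eta(\xi)\mathbf 1_{\xi>0}. \tag{13}
$$

For small $T$, it vanishes for $\xi<0$ and equals $\xi/(6T)$ for $0\le\xi\le6\eta(0)T$. Further ahead, $h=\eta(\xi_0)$ with $\xi=\xi_0+6T\eta(\xi_0)$.

### 3.3. Validity and lifetime

We consider initial data $u(x,0)=Q(x)+\varphi(x)$, where $\varphi\in H^\infty$ and

$$
\|(1+e^x)\varphi\|+\|\varphi'\|\le C\varepsilon,\qquad\langle\varphi,Q\rangle=\langle\varphi,xQ\rangle=0. \tag{14}
$$

The last two conditions only fix $L_0$ and the origin. The exact soliton, $\varphi=0$, is included. Put

$$
\ell=\ln\frac1\varepsilon,\qquad F_0=F(0),\qquad t_1=\frac1{\varepsilon^2\ell^2},\qquad t_2=\frac{\ell^2}{12F_0^2\varepsilon^2}.
$$

**Theorem 1.** *Let $F>0$ on $[0,1]$ and let $\varepsilon$ be small enough. The solution of Eq. (2) with data (14) exists for all $t\ge0$. For $0\le t\le t_1$ it has the form (5), with*

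$$
\big\|e^{ay\bar\kappa/\kappa}(v-\mu U)\big\|_{L^2(dy)}\lesssim\mu^2+\varepsilon e^{-c_1t}, \tag{15}
$$

$$
|\kappa/\hat\kappa-1|\lesssim\mu^2,\qquad \kappa|X-\hat X|\lesssim\mu. \tag{16}
$$

*For the same times, on the whole line,*

$$
\Big\|u-2\hat\kappa^2\cosh^{-2}\big(\hat\kappa(x-\hat X)\big)-\varepsilon h(\varepsilon x,\varepsilon^2t)\mathbf 1_{x<\hat X}\Big\|\lesssim\varepsilon^{3/4}\ell. \tag{17}
$$

On this interval $\kappa^2\gtrsim\varepsilon\ell^2$ and $\mu\lesssim\varepsilon^{1/2}/\ell$. The soliton has norm of order $\kappa^{3/2}\gtrsim\varepsilon^{3/4}\ell^{3/2}$, and the tail has norm of order $\varepsilon^{1/2}$ for $t\ge1/\varepsilon$. The error in Eq. (17) is small compared with both. This remains true for $t\gg\varepsilon^{-5/3}$, when the tail has the larger norm.

The local parameter $\mu$ would reach order one only at $t\sim\varepsilon^{-3}$. The solution fails much earlier.

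**Theorem 2.** *Under the same assumptions, fix $\vartheta>1$ and let $t=\vartheta t_2$. Then*

$$
\liminf_{\varepsilon\to0}\int_{\hat X(t)+1/\varepsilon}^\infty|u(x,t)|\,dx\ge4\Big(1-\frac1\vartheta\Big). \tag{18}
$$

The initial soliton has $\int Q=4$, while the decayed soliton carries only $4\hat\kappa\to0$. Thus a finite fraction of the total strain lies many widths ahead of the predicted soliton. If Eqs. (15) and (16) held at this time, the integral in Eq. (18) would tend to zero. Theorem 1 therefore cannot be extended past $t_2$.

## 4. Comparison with the adiabatic theory

For linear dissipation, Eq. (11) is the law of Ref. [3], whose rate functions are

$$
I_{1,\rm lin}(\theta)=\frac{\|R(\theta)Q\|^2}{8\theta},\qquad I_{2,\rm lin}(\theta)=\frac{\langle R(\theta)Q,\Lambda Q\rangle}8 .
$$

For the quadratic terms we evaluate the same Karpman–Maslov integrals, with the normalized coefficients $3\beta_{sr}/\beta_{00}$ that appear in the appendix of that paper.

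Equation (10) contains two further terms. The term $F$ in $G$ adds the widening rate $(1/\kappa)_t$ to the velocity, and is the tail correction known from Refs. [5, 7]. The term $F_2$ changes the width only slightly. Its accumulated effect on the position, however, is as large as that of $G$.

To see this, we separate variables in both laws and equate the elapsed times:

$$
\int_{\bar\kappa}^{\hat\kappa}\frac{dk}{\varepsilon k^3F}=-\int_{\bar\kappa}^1\frac{F_2\,dk}{k^4F^2}+O\Big(\frac{\varepsilon}{\bar\kappa^4}\Big). \tag{19}
$$

In particular, $\hat\kappa-\bar\kappa=O(\varepsilon)$. Integrating $dX/d\kappa$ in both laws gives

$$
\hat X-\bar X=-\int_{\bar\kappa}^{\hat\kappa}\frac{4\,dk}{\varepsilon kF}+\int_{\bar\kappa}^1\Big(1-\frac{4F_2}{F^2}\Big)\frac{dk}{k^2}+O\Big(\frac\varepsilon{\bar\kappa^2}\Big).
$$

With Eqs. (16) and (19), the true position therefore satisfies, for $t\le t_1$,

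$$
X-\bar X=\frac1{\bar\kappa}-1-4\int_{\bar\kappa}^1\frac{F_2}{F^2}\Big(\frac1{k^2}-\frac{\bar\kappa^2}{k^4}\Big)dk+O\Big(\frac\mu\kappa\Big). \tag{20}
$$

The leading terms do not contain $\varepsilon$, so weaker dissipation does not reduce the discrepancy at a given amplitude.

Let us evaluate it for a long soliton. At $\kappa=0$ we have $M[w]=-\Gamma w'$ with $\Gamma=\sum_{s\ge1}g_s\theta_s$. Hence $F_0=G(0)=8\Gamma/15$. The even part of Eq. (7) is $\mathcal LU_{\rm even}=F_0(2-Q)$, with solution

$$
U_{\rm even}=F_0\big(\tfrac12-\tfrac14\Lambda Q\big).
$$

Since $\langle(\Lambda Q)',Q'\rangle=\frac52\|Q'\|^2$, we get $\langle U',Q'\rangle=-8F_0/3$. Equation (9) then yields

$$
F_2(0)=\tfrac14F_0^2-\tfrac23\Gamma F_0=-F_0^2 .
$$

Substituting $F_2/F^2=-1+O(k)$ into Eq. (20), we find

$$
\kappa\,(X-\bar X)=\frac{11}3+O\Big(\kappa\ln\frac2\kappa+\mu\Big). \tag{21}
$$

For $1/\varepsilon\ll t\le t_1$, the soliton thus runs $11/3$ widths ahead of the adiabatic prediction, and the two profiles barely overlap. The limit does not depend on the relaxation times or on the moduli.

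## 5. Conclusion

We obtained the decaying strain soliton of Eq. (2) together with its tail, and proved error bounds up to the time $t_1$. Over this interval the second-order law (10) gives the width with relative error $O(\mu^2)$ and the position to $O(\mu)$ widths. The first-order law misplaces the soliton by several widths. Theorems 1 and 2 together determine the lifetime of this solution up to a factor of order $\ell^4$.

We expect $t_2$ to be the actual time at which the tail overtakes the soliton, but have proved only the upper bound. As in Ref. [3], the passage from three-dimensional viscoelasticity to Eq. (2) is a formal asymptotic reduction. Materials for which $\varepsilon$ is not small are outside the theory.

## Appendix A. Proof of Theorem 1

### A.1. Continuation argument

Extend $\eta$ to a smooth positive function on the line, constant for $\xi\le-1$ and given by Eq. (12) near $\xi=0$. Put $\chi(x)=1/(1+e^{-x})$, $d=\varepsilon^{-1/2}$ and $d_1=10d\ell$. Let $\tilde h(x,t)$ solve

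$$
\tilde h_t+6\tilde h\tilde h_x=0,\qquad \tilde h(x,0)=h_0(x)=\varepsilon\,\eta(\varepsilon x)\,\chi\Big(\frac{x+d_1}d\Big). \tag{A.1}
$$

We check in Section A.4 that $\tilde h$ is smooth for $t\le t_1$. It satisfies $|\tilde h|\lesssim\varepsilon$ and $\|\tilde h\|\lesssim\varepsilon^{1/2}$.

The conditions (5) define $C^1$ functions $\kappa$ and $X$, starting from $(1,0)$, as long as $v$ is small in $L^2+L^\infty$. This follows from the implicit function theorem, because

$$
\langle\Lambda Q,Q\rangle=8,\quad\langle Q',yQ\rangle=-\tfrac83,\quad\langle\Lambda Q,yQ\rangle=\langle Q',Q\rangle=0. \tag{A.2}
$$

Define

$$
V=\kappa^2(Q+\mu W)(y)+\Theta(y)\tilde h,\qquad z=u-V .
$$

We fix a small $\delta$, take $\varepsilon$ small depending on $\delta$, and work on the maximal subinterval of $[0,t_1]$ on which

$$
|\kappa/\bar\kappa-1|\le\delta,\qquad\|z\|\le\delta\kappa^{3/2},\qquad\|z\|_\infty\le\delta. \tag{A.3}
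$$

These inequalities hold strictly at $t=0$, where $\|z\|\lesssim\varepsilon d_1^{1/2}\lesssim\varepsilon^{3/4}\ell^{1/2}$ and $\|z\|_\infty\lesssim\varepsilon$. They imply $\kappa^2\gtrsim\varepsilon\ell^2$ and $\|v\|_{L^2+L^\infty}\le2\delta$. We will show that the three quantities bounded by $\delta$ are in fact $o(1)$.

### A.2. Modulation equations

Let $Z=v-\mu U$ and $m=\|e^{-2a|y|}Z\|$, so that $m\lesssim\delta$. By Eqs. (6) and (7),

$$
Z_\sigma=\partial\mathcal LZ+\alpha\Lambda Z+(\alpha-\mu F)\Lambda Q+(\omega-\mu G)Q'+f, \tag{A.4}
$$

$$
f=\omega Z'+\mu(\alpha\Lambda U+\omega U')-(\mu U)_\sigma-\partial\big(3v^2+\mu M[Q+v]-\mu M[Q]\big),
$$

where $(\mu U)_\sigma=\alpha\mu(U-\kappa\partial_\kappa U)$.

We pair Eq. (A.4) with $Q$ and $yQ$, moving all derivatives onto these functions. The terms $Z_\sigma$ and $(\mu U)_\sigma$ drop out, and $\langle\partial\mathcal LZ,Q\rangle=0$. Using Eq. (A.2), we find first $|\alpha|+|\omega|\lesssim\mu+m$, and then

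$$
\omega=\mu G+O(\mu^2+m),\qquad\alpha=\mu F+O\big((\mu+m)^2\big). \tag{A.5}
$$

The pairing with $Q$ reads exactly

$$
8(\alpha-\mu F)=-\langle3v^2+\mu M[Q+v]-\mu M[Q],Q'\rangle-\alpha\langle\Lambda v,Q\rangle-\omega\langle v',Q\rangle .
$$

Inserting $v=\mu U+Z$ and Eq. (A.5) gives

$$
\alpha=\mu F+\mu^2F_2+O(\mu^3+\mu m+m^2), \tag{A.6}
$$

$$
8F_2=-3\langle U^2,Q'\rangle-\langle M'[Q]U,Q'\rangle-F\langle\Lambda U,Q\rangle-G\langle U',Q\rangle .
$$

To simplify $F_2$, we differentiate Eq. (7), multiply by $U$ and integrate, using $U(-\infty)=F$:

$$
-2F^2-3\langle U^2,Q'\rangle=-\langle M[Q],U'\rangle-F\langle\Lambda Q,U\rangle-G\langle Q',U\rangle .
$$

Since $\langle U,Q\rangle=0$, we have $\langle\Lambda U,Q\rangle=-\langle U,\Lambda Q\rangle$. Equation (9) follows.

### A.3. Perturbation near the soliton

Write $\|w\|_{(j)}=\|e^{ay}w\|_{H^j}$. We use the following result of Pego and Weinstein [12, Theorems 3.1 and 4.2]. For $0<a<2/\sqrt3$, the operator $\partial\mathcal L$ generates a strongly continuous semigroup in the norm $\|\cdot\|_{(0)}$. Zero is an isolated eigenvalue with generalized eigenspace spanned by $Q'$ and $\Lambda Q$. The complementary spectral projection $\Pi$ satisfies

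$$
\|e^{\sigma\partial\mathcal L}\Pi w\|_{(0)}\le Ce^{-c_1\sigma}\|w\|_{(0)}. \tag{A.7}
$$

The operator $1-\Pi$ has rank two with smooth kernel, so $\Pi$ is also bounded in $\|\cdot\|_{(\pm1)}$.

The product bound $\|w_1w_2\|_{(0)}\lesssim\|w_1\|_{L^2+L^\infty}\|w_2\|_{(1)}$ and the identity $v^2=\mu^2U^2+(v+\mu U)Z$ give

$$
\|f\|_{(-1)}\lesssim\delta\|Z\|_{(1)}+\mu^2. \tag{A.8}
$$

The memory term in $f$ obeys this bound because $\|M[Q+v]-M[Q]\|_{(0)}\lesssim\|v\|_{(1)}\lesssim\mu+\|Z\|_{(1)}$. The same estimates hold for every weight exponent in $[a/2,2a]$.

The term $\alpha\Lambda Z$ has an unbounded coefficient. We remove it by freezing the length scale over short steps. Fix a large $S$ and put $t^{0}=0$, $t^{j+1}=t^j+S\bar\kappa(t^j)^{-3}$. On the $j$-th step let

$$
\lambda=\frac{\kappa(t)}{\bar\kappa(t^j)},\qquad\zeta(y)=\lambda^2Z(\lambda y),\qquad\sigma'=\bar\kappa(t^j)^3(t-t^j)\in[0,S].
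$$

Here $|\lambda-1|\le2\delta$, since $\bar\kappa$ changes by a relative amount $O(S\mu)$ in one step. The dilation cancels $\alpha\Lambda Z$ and replaces $\mathcal L$ by $-\partial^2+4\lambda^2-6\lambda^2Q(\lambda y)$. Hence, by Eqs. (A.5) and (A.8),

$$
\zeta_{\sigma'}=\partial\mathcal L\zeta+(\alpha-\mu F)\Lambda Q+(\omega-\mu G)Q'+\tilde f,\qquad\|\tilde f\|_{(-1)}\lesssim\delta\|\zeta\|_{(1)}+\mu^2 .
$$

The function $w=\Pi\zeta$ satisfies $w_{\sigma'}=\partial\mathcal Lw+\Pi\tilde f$. The difference $\zeta-w$ is a combination of $Q'$ and $\Lambda Q$, whose coefficients are determined by $w$ through the orthogonality conditions and Eq. (A.2). Therefore $\|\zeta\|_{(i)}\asymp\|w\|_{(i)}$ for $i=0,1$.

Integration by parts gives

$$
\langle e^{2ay}\partial\mathcal Lw,w\rangle\le-3a\|w\|_{(1)}^2+C\|w\|_{(0)}^2. \tag{A.9}
$$

For small $\delta$, Gronwall's inequality then yields

$$
\sup_{[0,S]}\|w\|_{(0)}^2+\int_0^S\|w\|_{(1)}^2\,d\sigma'\le C_S\big(\|w(0)\|_{(0)}^2+\mu^4\big).
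$$

We split $w$ into $e^{\sigma'\partial\mathcal L}w(0)$ and the forced solution with zero data. Applying Eq. (A.7) to the first part and Eq. (A.9) to the second, we obtain

$$
\|w(S)\|_{(0)}\le\big(Ce^{-c_1S}+C_S\delta\big)\|w(0)\|_{(0)}+C_S\mu^2 .
$$

Let $n(t)$ be the left-hand side of Eq. (15). It is comparable to $\|e^{a'y}\zeta\|$, where $a'=a\bar\kappa(t)/\bar\kappa(t^j)$ and $0\le a-a'\le C_S\mu$. For $y\ge-1/(C_S\mu)$ we have $e^{a'y}\le e\cdot e^{ay}$. The remaining half-line contributes an amount exponentially small in $1/\mu$, because $\zeta$ is bounded in $L^2+L^\infty$. Thus $n\lesssim\|\zeta\|_{(0)}+\mu^2$ during the step, and $n\asymp\|\zeta\|_{(0)}$ at its start.

Choosing first $S$ large and then $\delta$ small, we get

$$
n(t^{j+1})\le\tfrac12n(t^j)+C\big(\varepsilon/\bar\kappa(t^j)\big)^2 .
$$

The last term increases with $j$, and $n(0)\lesssim\varepsilon$. The number of steps before time $t$ is at least $c_1\min(t,1/\varepsilon)-1$. Hence

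$$
m\le n\lesssim\mu^2+\varepsilon e^{-c_1t}, \tag{A.10}
$$

which is Eq. (15).

Next put $\mathcal T(\kappa)=\int_\kappa^1(\varepsilon k^3F+\varepsilon^2k^2F_2)^{-1}dk$, so that $\mathcal T(\hat\kappa(t))=t$. By Eqs. (A.6) and (A.10),

$$
\frac{d}{dt}\mathcal T(\kappa)=\frac{\alpha}{\mu F+\mu^2F_2}=1+O(\mu^2+\varepsilon e^{-c_1t}).
$$

Since $t\lesssim1/(\varepsilon\kappa^2)$, this gives $\mathcal T(\kappa)-t=O(\varepsilon/\kappa^4)$. As $|\mathcal T'|\asymp1/(\varepsilon\kappa^3)$, we obtain $|\kappa-\hat\kappa|\lesssim\kappa\mu^2$.

Equation (A.5) now gives $|X_t-\hat X_t|\lesssim\varepsilon^2+\varepsilon e^{-c_1t}$, so $|X-\hat X|\lesssim\varepsilon/\kappa^2$. This proves Eq. (16). With Eq. (19) it also gives $\kappa/\bar\kappa=1+O(\mu)$.

Finally, $\frac d{dt}\big(\varepsilon X-\Xi(\kappa)\big)=O(\varepsilon^2\kappa)$, and so

$$
\varepsilon X=\Xi(\kappa)+O(\mu). \tag{A.11}
$$

### A.4. Smoothed tail

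Put $p=\varepsilon d^{-1}\eta\chi'$ and $\tilde p=\varepsilon^2\eta\chi$, with the arguments of Eq. (A.1). Then $0<p\lesssim\varepsilon^{3/2}$ and $\int\tilde p^2\lesssim\varepsilon^3$. Also,

$$
h_0'=p+O(\tilde p),\qquad|h_0^{(i+1)}|\lesssim d^{-i}p+\varepsilon^i\tilde p\quad(i=1,2).
$$

The characteristics are $x=x_0+6th_0(x_0)$. Their Jacobian satisfies $J=1+6th_0'\asymp1+tp$, because $t\tilde p\lesssim\ell^{-2}$. So $\tilde h$ is smooth, with

$$
\tilde h_x=\frac{h_0'}J,\qquad\tilde h_{xx}=\frac{h_0''}{J^3},\qquad\tilde h_{xxx}=\frac{h_0'''}{J^4}-\frac{18t(h_0'')^2}{J^5}.
$$

With $\Phi(t)=\min(\varepsilon^{3/2},1/t)$, which is at least $\varepsilon^2$, these formulas give

$$
-C\varepsilon^2\le\tilde h_x\le C\Phi,\qquad|\tilde h_{xx}|\lesssim\varepsilon^2,\qquad|\tilde h_{xxx}|\lesssim\frac{d^{-2}p+\varepsilon^2\tilde p}{J^4}. \tag{A.12}
$$

On each half-line $\pm(x_0+d_1)>d$, the function $p$ is monotone and $|p'|\gtrsim p/d$. Using $p$ as the integration variable there, we find

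$$
\int\frac{p^2\,dx_0}{(1+tp)^5}\lesssim d\,\Phi^2 .
$$

Since $dx=J\,dx_0$, it follows that $\|\tilde h_{xxx}\|\lesssim\varepsilon^{3/4}\Phi$ and $\|\tilde h_{xx}\|\lesssim\varepsilon^{1/4}\Phi$. We also have $\|\tilde h_x\|\lesssim1$.

Let $\mathcal E[\cdot]$ denote the left-hand side of Eq. (2). Every term of $N$ contains a factor $R_s=-\theta_sK_s\partial$ with $s\ge1$. Therefore $\|N[\tilde h]_x\|\lesssim\|\tilde h_{xx}\|+\|\tilde h_x\|_\infty\|\tilde h_x\|\lesssim\Phi$, and

$$
\|\mathcal E[\tilde h]\|\lesssim\varepsilon^{3/4}\Phi,\qquad\int_0^{t_1}\Phi\,dt\lesssim\ell. \tag{A.13}
$$

We now match the tail to the soliton. Consider $x\ge X-d_1/2$. Since $X\gtrsim\kappa^2t\gtrsim\varepsilon\ell^2t$, the characteristic through $x$ starts at $x_0\ge-d_1/2$. There $1-\chi$ and $\chi'$ are $O(\varepsilon^5)$.

By Eq. (A.11), $\varepsilon x_0\ge\Xi(\kappa)-o(1)$, so $\eta(\varepsilon x_0)\lesssim\kappa$. This gives $|\tilde h|\lesssim\varepsilon\kappa$, $|\tilde h_x|\lesssim\varepsilon^2\kappa$ and $|\tilde h_{xx}|\lesssim\varepsilon^3\kappa$. At $x=X$,

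$$
\varepsilon x_0=\varepsilon X+O(\varepsilon^2t\kappa)=\Xi(\kappa)+O(\mu),\qquad\text{so}\qquad\tilde h=\varepsilon\kappa F(\kappa)\big(1+O(\mu)\big).
$$

For $H(y)=\kappa^{-2}\tilde h$ we conclude that

$$
|H-\mu F|+|H'|+|H''|\lesssim\mu^2e^{a|y|}. \tag{A.14}
$$

This also holds for $x<X-d_1/2$. There $|y|\gtrsim\ell^2$, so the right-hand side exceeds one, while the left-hand side is bounded by Eq. (A.12).

### A.5. Estimate on the whole line

Put $P=Q+\mu W$ and $\mathcal V=P+\Theta H$, so that $V=\kappa^2\mathcal V$. A direct calculation gives $\mathcal E[V]=\Theta\,\mathcal E[\tilde h]+\kappa^5\mathcal B(y)$, where

$$
\begin{aligned}
\mathcal B={}&(\mu W)_\sigma-\alpha(\Lambda P+y\Theta'H)-(4+\omega)(P'+\Theta'H)+P'''+[\partial^3,\Theta]H\\
&+3(\mathcal V^2)'-3\Theta(H^2)'+\mu\big(M[\mathcal V]'-\Theta M[H]'\big).
\end{aligned}
$$

This expression is at most quadratic in $H$, $H'$ and $H''$. After expansion, each term contains a localized factor, possibly multiplied by $y$, or a commutator $[K(\kappa\theta_s),\Theta]$. The commutator maps functions of size $e^{a|y|}$ to functions of size $e^{-7a|y|}$, because $|\Theta(y+x')-\Theta(y)|\lesssim e^{-8a|y|+8ax'}$ for $x'\ge0$.

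If we replace $H$, $\alpha$, $\omega$ by $\mu F$, $\mu F$, $\mu G$, then $\mathcal V$ becomes $Q+\mu U$. The terms of order one and of order $\mu$ then cancel, by the soliton equation and Eq. (7). Equations (A.5) and (A.14) bound the error of this replacement. Hence

$$
|\mathcal B|\lesssim(\mu^2+m)e^{-4a|y|}.
$$

Moreover, $\kappa^{-2}z=Z-\Theta(H-\mu F)$, so $\|e^{-2a|y|}\kappa^{-2}z\|_{L^2(dy)}\lesssim\mu^2+m$.

The remainder $z$ satisfies

$$
\frac12\frac d{dt}\|z\|^2=-3\int V_xz^2+\varepsilon\langle z_x,N[V+z]-N[V]\rangle-\langle\mathcal E[V],z\rangle. \tag{A.15}
$$

We have $V_x=\Theta\tilde h_x+O(\kappa^3e^{-8a|y|})$. By the one-sided bound in Eq. (A.12) and by Eq. (A.13), the first and third terms together are at most

$$
C\varepsilon^2\|z\|^2+C\varepsilon^{3/4}\Phi\|z\|+C\kappa^6(\mu^2+m)^2 .
$$

In the second term, $N[V+z]-N[V]$ is $N[z]$ plus cross terms $R_sV\,R_rz$. By Eqs. (4) and (A.3), $\langle z_x,N[z]\rangle\le-\frac12c_1\|R_1z\|^2$. By Eq. (3),

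$$
\int z_x\,R_sV\,R_rz=-\int\Big(\frac{(R_sV)_x}2+\frac{R_sV}{\theta_r}\Big)(R_rz)^2 .
$$

Here $\|V\|_{W^{1,\infty}}\lesssim\kappa^2$ and $\|V_{xx}\|_\infty\lesssim\kappa^4$. There are two cases.

- If $r=0$, then $s\ge1$ and $1/\theta_r=0$. Since $(R_sV)_x=-\theta_sK_sV_{xx}$, the integral is $O(\kappa^4\|z\|^2)$.
- If $r\ge1$, the integral is $O(\kappa^2\|R_1z\|^2)$. By Young's inequality it is absorbed by the dissipation, up to $C\kappa^4\|z\|^2$.

Equation (A.15) thus becomes

$$
\frac d{dt}\|z\|^2\lesssim(\varepsilon^2+\varepsilon\kappa^4)\|z\|^2+\varepsilon^{3/4}\Phi\|z\|+\kappa^6(\mu^2+m)^2 .
$$

The time integral of $\varepsilon^2+\varepsilon\kappa^4$ is bounded. By Eq. (A.10), the integral of the last term is $O(\varepsilon^2)$. Gronwall's inequality and Eq. (A.13) give

$$
\|z\|\lesssim\varepsilon^{3/4}\ell. \tag{A.16}
$$

In particular, $\|z\|/\kappa^{3/2}\lesssim\ell^{-1/2}$.

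### A.6. Completion of the proof

It remains to improve the bound on $\|z\|_\infty$. Write

$$
N[u]=Bu^2+\sum_{s\ge1}g_sR_su+\tilde N,\qquad B={\sum_{s,r}}'b_{sr},
$$

where $\tilde N$ is a combination of products $uK_su$ and $K_su\,K_ru$ with $s,r\ge1$. The energy $\mathcal H=\int\big(\frac12u_x^2-(1+\varepsilon B/3)u^3\big)dx$ satisfies

$$
\frac{d\mathcal H}{dt}=\varepsilon\Big\langle u_{xx}+(3+\varepsilon B)u^2,\ \sum_{s\ge1}\frac{g_s}{\theta_s}R_su+\tilde N_x\Big\rangle .
$$

By Eq. (3), $\|(K_su)_x\|_\infty\lesssim\|u\|_\infty$ and $\|(K_su)_{xx}\|\lesssim\|u_x\|$. Integration by parts then gives

$$
\langle u_{xx},R_su\rangle\le-\|u_x\|^2+C\|u\|\|u_x\|,\qquad|\langle u_{xx},\tilde N_x\rangle|\lesssim\|u\|_\infty\|u_x\|^2 .
$$

Under Eq. (A.3), $\|u\|\lesssim1$ and $\|u\|_\infty\le C\bar\kappa^2+\delta$. So $\mathcal H=\frac12\|u_x\|^2+O(1)$, and

$$
\frac{d\mathcal H}{dt}\le\varepsilon\big(C\|u\|_\infty-c_1\big)\|u_x\|^2+C\varepsilon. \tag{A.17}
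$$

For small $\delta$, the bracket is below $-c_1/2$ after a time of order $1/\varepsilon$, and it is bounded before that time. Hence $\|u_x\|\lesssim1$, and

$$
\|z\|_\infty^2\le\|z\|\|z_x\|\lesssim\varepsilon^{3/4}\ell .
$$

All three inequalities in Eq. (A.3) have now been improved, so they hold up to $t_1$.

To deduce Eq. (17) from Eq. (A.16), we make three replacements in $V$.

1. Dropping $\mu W$ and replacing $(\kappa,X)$ by $(\hat\kappa,\hat X)$ in the soliton costs $O(\kappa^{3/2}\mu)=O(\varepsilon)$ in $L^2$.
2. Replacing $\Theta$ by $\mathbf 1_{x<\hat X}$ costs $O(\varepsilon\kappa^{-1/2})=O(\varepsilon^{3/4})$.
3. The functions $\tilde h$ and $\varepsilon h(\varepsilon x,\varepsilon^2t)$ are entropy solutions of the same equation, and both are $O(\varepsilon)$. Their $L^1$ distance does not increase [17], and it is initially $O(\varepsilon d_1)$. Their $L^2$ distance is thus $O(\varepsilon^{3/4}\ell^{1/2})$.

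Finally, $\|u(t_1)\|\lesssim\varepsilon^{1/2}$. As long as $\|u\|_\infty\le\delta$ after $t_1$, Eq. (4) shows that $\|u\|$ does not increase, and Eq. (A.17) keeps $\|u_x\|$ bounded. Then $\|u\|_\infty\lesssim\varepsilon^{1/4}$, so this condition never fails. The solution is global, and

$$
\|u(t)\|\lesssim\varepsilon^{1/2},\qquad t\ge t_1. \tag{A.18}
$$

This proves Theorem 1. ∎

## Appendix B. Proof of Theorem 2

The argument is a smoothed form of the Hopf–Lax bound for the strain lying ahead of a moving point. For $c_*>0$ and a constant $x_*$, put

$$
\psi=\chi\big(\varepsilon(x-x_*-c_*t)\big),\qquad Y(t)=\int\psi u\,dx,\qquad I^2=\int\psi_xu^2\,dx .
$$

The integral $Y$ converges because $u$ is square integrable with an exponential weight on the right. We have $\int\psi_x=1$, $|\psi_{xx}|\le\varepsilon\psi_x$ and $|\psi_{xxx}|\le\varepsilon^2\psi_x$. The weight $\psi_x$ varies slowly, so $K_s$ and $R_s$ are uniformly bounded in $L^2(\psi_x\,dx)$.

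Equation (2) gives

$$
Y'=\int\psi_x\big(3u^2-c_*u+\varepsilon N[u]\big)dx+\int\psi_{xxx}u\,dx .
$$

By the Cauchy–Schwarz inequality, $|\int\psi_xu|\le I$ and $|\int\psi_{xxx}u|\le\varepsilon^2I$. For the linear part of $N$, Eq. (3) gives $\int\psi_xR_su=\theta_s\int\psi_{xx}K_su=O(\varepsilon I)$. The quadratic part of $N$ contributes $O(\varepsilon I^2)$ to $Y'$. Therefore

$$
Y'\ge(3-C\varepsilon)I^2-(c_*+C\varepsilon^2)I\ge-\frac{(c_*+C\varepsilon^2)^2}{12-4C\varepsilon}. \tag{B.1}
$$

Now let $t=\vartheta t_2$. At this time $\hat\kappa^2\asymp\varepsilon/\ell^2$. Since $\Xi(\kappa)=(4/F_0)\ln(1/\kappa)+O(1)$, Eq. (10) gives

$$
\hat X=\frac{\Xi(\hat\kappa)}\varepsilon+O\Big(\frac1{\hat\kappa}\Big)=\frac{2\ell}{\varepsilon F_0}\big(1+o(1)\big).
$$

Choose $x_*=-\sqrt\ell/\varepsilon$, and choose $c_*$ so that $x_*+c_*t=\hat X+(1+\sqrt\ell)/\varepsilon$. By Eq. (14), $Y(0)=4+o(1)$. Also $c_*\asymp\varepsilon/\ell\gg\varepsilon^2$. Integrating Eq. (B.1), we obtain

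$$
Y(t)\ge4-\frac{\hat X^2}{12t}+o(1)=4-\frac4\vartheta+o(1).
$$

On the half-line $x<\hat X+1/\varepsilon$, the $L^2$ norm of $\psi$ is $O(\varepsilon^{-1/2}e^{-\sqrt\ell})$. By Eq. (A.18), this half-line contributes $o(1)$ to $Y(t)$. Since $0<\psi<1$, Eq. (18) follows. ∎
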